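# Reduction by stages and inverse reduction for affine W-algebras at all levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a sharp criterion for two successive Drinfeld–Sokolov reductions along commuting $\mathfrak{sl}_2$-triples to equal a single reduction, up to free fields of weight ½. It holds in all types, for superalgebras, at all levels and on the whole Kazhdan–Lusztig category. It proves both parts of Conjecture A of Creutzig–Fasquel–Linshaw–Nakatsuka. We also construct inverse reductions between all comparable nilpotent orbits of type A at all levels. Finally, we show that an iterated reduction need not be the expected W-algebra, even up to free fields.

## 1. Introduction

Write $H_f$ for the degree-zero Drinfeld–Sokolov reduction, so that $\mathcal W^k(\mathfrak g,f)=H_f(V^k(\mathfrak g))$. For a partition $\lambda=(\lambda_1\le\dots\le\lambda_n)$ of $N$, let $\hat\lambda_i$ be the hook $(1,\dots,1,\lambda_i)$ of size $\lambda_1+\dots+\lambda_i$. Conjecture A of [CFLN] asserts that
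$$H_{f_{\hat\lambda_1}}\cdots H_{f_{\hat\lambda_n}}(M)\cong H_{f_\lambda}(M),\tag{1}$$
as vertex algebras for $M=V^k(\mathfrak{sl}_N)$, and as functors on the Kazhdan–Lusztig category.

### Known results

- The main theorem of [CFLN] proves (1) for $M=V^k(\mathfrak{sl}_N)$ and $\lambda=(2,2),(2,3),(1,2,2)$. That paper also proves equality of characters in general.
- Genra and Juillard [GJ] prove reduction by stages for W-algebras of simple Lie algebras at all levels, when the two good gradings satisfy a nesting condition. They note that the condition fails in general for the reductions relevant to (1), and state that case as their Conjecture 4.
- Butson and Nair [BN] and Fasquel and Nakatsuka [FN] obtain partial and inverse reductions along the closure order in type A, at generic level. Earlier work treats hooks [Fe], $\mathfrak{sl}_4$ [FFFN] and Virasoro-type reductions [FKN].
- Creutzig, Kovalchuk, Linshaw, Song and Suh [CKLSS] prove iterated reduction for some one-parameter families attached to $\mathfrak{sl}_{K|L}$, with two Jordan blocks whose sizes differ by one.

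It has been conjectured that an iterated reduction always agrees with the corresponding W-algebra up to free fields; see [CDM, §4.6] and [CKLSS, §1.1].

### New results

For a superspace $E$ of dimension $(2m|n)$, let $\Phi(E)$ be the product of $m$ $\beta\gamma$-systems and $n$ free fermions, with generators of weight ½.

**Theorem A.** *Let $\mathfrak g$ be a finite-dimensional Lie superalgebra with a nondegenerate even supersymmetric invariant form, and let $k\in\mathbb C$. Let $f_1,f_2$ belong to commuting $\mathfrak{sl}_2$-triples, and let $\mathfrak l$ be the centralizer of the first triple. Decompose $\mathfrak g$ under the two triples and define $E$ by*
$$\mathfrak g=\bigoplus_{r,s\ge1}\mathbb C^r\otimes\mathbb C^s\otimes G_{r,s},\qquad E=\bigoplus_{r\ge2}G_{r,r+1}.$$

1. *Suppose $G_{r,s}=0$ whenever $2\le r\le s-2$. Then, naturally in Kazhdan–Lusztig modules $M$,*
$$H_{f_2}H_{f_1}(M)\cong H_{f_1+f_2}(M)\otimes\Phi(E).$$
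*For $M=V^k(\mathfrak g)$ this is an isomorphism of graded vertex superalgebras, which preserves the conformal vectors when they exist. For general $M$ it is an isomorphism of modules. Moreover, the W-algebra of $(\mathfrak l,f_2)$ at the shifted level embeds in $\mathcal W^k(\mathfrak g,f_1+f_2)\otimes\Phi(E)$.*
2. *If the hypothesis fails, $H_{f_2}(\mathcal W^k(\mathfrak g,f_1))$ is not graded-isomorphic to $\mathcal W^k(\mathfrak g,f_1+f_2)\otimes\Phi(E')$ for any $E'$. It is graded-isomorphic to $\mathcal W^k(\mathfrak g,f_1+f_2)$ if and only if $G_{r,s}=0$ for all $2\le r<s$.*

**Corollary B.** *Both parts of [CFLN, Conjecture A], and [GJ, Conjecture 4], hold at every level. More generally, let $\mathfrak g$ be $\mathfrak{sl}_N$, $\mathfrak{gl}_{m|n}$ or $\mathfrak{osp}_{m|n}$, and let $f_1,f_2$ act on complementary summands of the defining representation (orthogonal summands for $\mathfrak{osp}$). If every Jordan block of $f_1$ on its summand is at least as large as every block of $f_2$, then $H_{f_2}H_{f_1}\cong H_{f_1+f_2}$.*

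Let $\Pi$ be the half-lattice vertex algebra (see §6).

**Theorem C.** *Let $\mathfrak g=\mathfrak{sl}_N$ or $\mathfrak{gl}_{m|n}$. Let the Jordan type $\mu$ arise from $\lambda$ by replacing two blocks of the same parity, of sizes $r\ge s\ge1$, by blocks of sizes $r+1,s-1$. Let $n_0$ (resp. $n_1$) count the other blocks with size in $[s,r]$ and the same (resp. opposite) parity. Then for every $k\in\mathbb C$, the algebra $\mathcal W^k(\mathfrak g,f_\mu)$ is a BRST reduction of $\mathcal W^k(\mathfrak g,f_\lambda)$, and there is an embedding*
$$\mathcal W^k(\mathfrak g,f_\lambda)\hookrightarrow\mathcal W^k(\mathfrak g,f_\mu)\otimes\Pi\otimes\beta\gamma^{\otimes n_0}\otimes bc^{\otimes n_1}.$$
*Consequently, inverse reductions exist for all partitions $\lambda\le\mu$ of $N$, at all levels.*

Here the parity of a block is that of the vectors spanning it. Theorem 6.2 extends Theorem C to other types and to modules.

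**Proposition D.** *In $\mathfrak{sl}_6$, let $f_1$ and $f_2$ be principal in the diagonal blocks $\mathfrak{sl}_2$ and $\mathfrak{sl}_4$. For every $k$ and all free field algebras $F,F'$,*
$$H_{f_2}(\mathcal W^k(\mathfrak{sl}_6,f_1))\otimes F\not\cong\mathcal W^k(\mathfrak{sl}_6,f_1+f_2)\otimes F'.$$

We do not decide the case, conjectured in [CKLSS], in which the components with $2\le r\le s-2$ are all odd and free fields of other weights are allowed.

**Method.** We prove a vertex-algebraic form of root exchange [GRS] by an explicit automorphism of the BRST complex. We apply it along a path of gradings, as Gomez, Gourevitch and Sahi [GGS] do for Whittaker models; this analogy was pointed out in [CFLN]. Viewing an iterated reduction as a double complex goes back to [MR]. Automorphisms of BRST complexes are used for another purpose in [ACF].

## 2. The general statement

From now on $\mathfrak g$ is any finite-dimensional complex Lie superalgebra, $\kappa$ is any even supersymmetric invariant form, and $V=V^\kappa(\mathfrak g)$. Subspaces and dimensions are $\mathbb Z/2$-graded.

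Let $\mathrm{KL}(\mathfrak g)$ be the category of $V$-modules in which every vector lies in a finite-dimensional $\mathfrak g[t]$-submodule on which $t\mathfrak g[t]$ acts nilpotently. It contains the usual Kazhdan–Lusztig category.

A *KL-algebra* is a vertex superalgebra with a homomorphism from $V$ that makes it an object of $\mathrm{KL}(\mathfrak g)$. A natural transformation is *multiplicative* if it is a vertex superalgebra homomorphism on every KL-algebra. Applying it to the square-zero extension $V\oplus M$ shows that it then also respects module structures.

### BRST data

If $U$ has an even super-skew form, $\Phi(U)$ denotes the vertex superalgebra generated by $U$ with $[v_\lambda w]=\langle v,w\rangle$. For nondegenerate forms it depends only on $\dim U$.

A *datum* $(\mathfrak u,U,\nu)$ consists of:

- a subalgebra $\mathfrak u\subset\mathfrak g$ lying in the sum of the positive eigenspaces of a diagonalizable $\operatorname{ad}x'$, with $x'$ even;
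- a nondegenerate $U$;
- an even linear map $\nu:\mathfrak u\to\Phi(U)$ with $[\nu(a)_\lambda\nu(a')]=\nu([a,a'])$.

Choose a basis $u_\alpha$ of $\mathfrak u$ with structure constants $f_{\alpha\alpha'}^{\delta}$. Let $F(\mathfrak u)$ be the ghost system with generators $b_\alpha,c^\alpha$ of degrees $-1,1$ and parity opposite to that of $u_\alpha$. The BRST complex is $C(M)=M\otimes\Phi(U)\otimes F(\mathfrak u)$, with differential $d=Q_{(0)}$, where
$$Q=\sum(-1)^{|\alpha|}(u_\alpha+\nu(u_\alpha))c^\alpha-\tfrac12\sum(-1)^{|\alpha||\delta|}f_{\alpha\alpha'}^\delta\, b_\delta c^\alpha c^{\alpha'}.$$

For an even $\chi\in\mathfrak g^*$, put $\omega_\chi(a,a')=\chi([a,a'])$ and let $\mathfrak g^\chi$ be its radical. Call $\mathfrak u$ as above *Heisenberg* if $[\mathfrak u,\mathfrak u]$ lies in the radical $\mathfrak r$ of $\omega_\chi|_{\mathfrak u}$. It then defines a datum with $U=\mathfrak u/\mathfrak r$ and $\nu(a)=\chi(a)+\Phi_a$, where $\Phi_a$ is the class of $a$. Write $H(\mathfrak u;M)$ for its degree-zero cohomology.

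### Good pairs

A pair $(x,\chi)$ of even elements of $\mathfrak g$ and $\mathfrak g^*$ is *good* if:

- $\operatorname{ad}x$ defines a $\frac12\mathbb Z$-grading of $\mathfrak g$;
- $\chi$ is supported on $\mathfrak g_1$;
- $\mathfrak g^\chi\subset\mathfrak g_{\le0}$.

Then $\mathfrak n=\mathfrak g_{\ge1/2}$ is Heisenberg, with $U=\mathfrak g_{1/2}$. Put $H_\chi(M)=H(\mathfrak n;M)$. For $\chi=(f|\cdot)$ this is the functor $H_f$ of [KRW].

For $v\in\mathfrak g$, let $\hat v$ be $v$ plus the bilinear ghost current of the endomorphism $\mathrm{pr}_{\mathfrak n}\circ\operatorname{ad}v$ of $\mathfrak n$. We use the following formulas from [KRW, §2] and [KW, §§2, 4]. They are Wick computations that use only the grading, the Jacobi identity and the invariance of $\kappa$.

**(F1)** For $a\in\mathfrak n$, the field $X_a=db_a$ equals $\pm\hat a$ modulo $\Phi(U)$. The $b_a,X_a$ close linearly under the $\lambda$-bracket, with no central terms.

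**(F2)** The fields $\hat v$ $(v\in\mathfrak g_{\le0})$, $\Phi_v$ $(v\in\mathfrak g_{1/2})$ and $c^\alpha$ close linearly, with central terms. The field $dc^\alpha$ is quadratic in the $c$'s, and
$$d\Phi_v=\sum\pm\omega_\chi(u_\alpha,v)c^\alpha,\qquad d\hat v=\sum\pm\omega_\chi(u_\alpha,v)c^\alpha+\cdots.$$
The signs depend only on parities. The omitted terms have the form $\partial c$, $c\Phi$, or $:\!c\hat w\!:$ with $w\in\mathfrak g_{\le0}$.

**(F3)** For $a\in\mathfrak l=\mathfrak g^\chi\cap\mathfrak g_0$, let $\theta(a)\in\Phi(\mathfrak g_{1/2})$ be the quadratic element with $[\theta(a)_\lambda\Phi_v]=\Phi_{[a,v]}$. The currents $J_a=\hat a+\theta(a)$ commute with $Q$ and satisfy the affine relations of $\mathfrak l$ at a shifted level.

Thus $C(M)$ is a complex in $\mathrm{KL}(\mathfrak l)$. Indeed, give every free generator weight ½. Then $\Phi(U)\otimes F(\mathfrak n)$ has finite-dimensional weight spaces, zero modes of bilinear currents preserve the weight, and positive modes lower it.

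**Theorem 2.1.** *Let $(x_1,\chi_1)$ be good, and put $\mathfrak l=\mathfrak g^{\chi_1}\cap\mathfrak g_0$. Let $z\in\mathfrak l$ be even, and suppose that $(x_1,z)$ defines a bigrading $\mathfrak g=\bigoplus\mathfrak g_{i,j}$ with $i,j\in\frac12\mathbb Z$. Let $\chi_2$ be an even functional supported on $\mathfrak g_{0,1}$. Assume:*

- *(a) $(z,\chi_2|_{\mathfrak l})$ is good for $\mathfrak l$;*
- *(b) $\mathfrak g^{\chi_1}\cap\mathfrak g_{i,j}=0$ whenever $i<0$ and $i+j\ge1$;*
- *(c) $(x,\chi)=(x_1+z,\chi_1+\chi_2)$ is good for $\mathfrak g$.*

*Put $E=\bigoplus_{i<0}\mathfrak g^{\chi_1}\cap\mathfrak g_{i,1/2-i}$. Then there is a multiplicative natural isomorphism on $\mathrm{KL}(\mathfrak g)$,*
$$H_{\chi_2}H_{\chi_1}(M)\cong H_\chi(M)\otimes\Phi(E).$$

If $E=0$, then (c) follows from (a) and (b). Suppose $0\ne v\in\mathfrak g^\chi$ has $x$-degree at least ½. Its component $v_0$ of lowest $x_1$-degree lies in $\mathfrak g^{\chi_1}$, hence in $\mathfrak l$. Then $\omega_{\chi_2}(v_0,\mathfrak l)=\omega_\chi(v,\mathfrak l)=0$, contradicting (a).

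The case $\chi_2=0$ shows that commuting good gradings for the same functional give isomorphic functors. Unlike [GJ], we do not require the positive parts of the two gradings to be nested; we require (a) instead.

## 3. Cancellation and root exchange

**Lemma 3.1 (cancellation).** *Let $(\mathfrak u,U,\nu)$ be a datum, and let $\gamma\in U$ be homogeneous with $\langle\gamma,\gamma\rangle=0$. Suppose that $[\nu(a)_\lambda\gamma]=\xi(a)$ is a constant for every $a\in\mathfrak u$. Suppose also that some homogeneous $y\in\mathfrak u$ satisfies $\xi(y)=1$ and $\nu(y)\in\mathbb C\oplus U$.*

*Put $\mathfrak m=\ker\xi$ and $\bar U=\gamma^\perp/\mathbb C\gamma$. Then $\nu(\mathfrak m)\subset\Phi(\gamma^\perp)$, and setting $\gamma=0$ gives a datum $(\mathfrak m,\bar U,\bar\nu)$. Its complex $\bar C$ satisfies*
$$C(M)\cong\bar C(M)\otimes K$$
*naturally and multiplicatively on $\mathrm{KL}(\mathfrak g)$, where $K$ is a free field complex with cohomology $\mathbb C$.*

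*Proof.* The Jacobi identity gives $\xi([\mathfrak u,\mathfrak u])=0$, so $\mathfrak m$ is an ideal containing $[\mathfrak u,\mathfrak u]$. Choose an isotropic $\beta\in U$ with $\langle\beta,\gamma\rangle=1$, and identify $\bar U$ with $\{\beta,\gamma\}^\perp$. The element $\nu(a)-\xi(a)\beta$ commutes with $\gamma$, so it lies in $\Phi(\gamma^\perp)$. Setting $\gamma=0$ is a homomorphism $\Phi(\gamma^\perp)\to\Phi(\bar U)$. This gives the new datum.

Use a basis of $\mathfrak m$ together with $y$, and call the ghosts of $y$ simply $b,c$. Let $K$ be generated by $\beta,\gamma,b,c$, so that $C(M)=\bar C(M)\otimes K$ as a space. Let $N$ be the grading operator giving $\gamma,c$ degree $1$, giving $\beta,b$ degree $-1$, and giving $\bar C(M)$ degree $0$.

We have $Q=Q_K+Q'$, where $Q_K=\pm\beta c$ and $Q'$ involves neither $\beta$ nor $b$. All components of $Q'$ therefore have $N$-degree at least $0$, and the degree-zero component is the BRST element $\bar Q$ of $\bar C$. Put $d_K=(Q_K)_{(0)}$ and $d_0=\bar Q_{(0)}+d_K$.

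Up to sign, $d_K$ sends $\gamma\mapsto c$ and $b\mapsto\beta$. So $K$ is the symmetric algebra of an acyclic complex, and $H^\bullet(K)=\mathbb C$. We shall conjugate $d_0$ into $d$.

*Step 1: an operator commuting with $d$.* The odd derivation $(\gamma b)_{(0)}$ sends $c\mapsto\pm\gamma$ and $\beta\mapsto\pm b$, and kills the other generators. Its bracket with $d_K$ acts on $\gamma$ and $c$ by one and the same sign. Being a derivation, this bracket acts on $\beta$ and $b$ by the opposite sign. Hence $h=\pm(\gamma b)_{(0)}$ satisfies $[d_K,h]=N$ for a suitable sign. The derivation
$$D=[d,h]=N+R,\qquad R=(hQ')_{(0)},$$
commutes with $d$. The element $hQ'$ is a linear combination of
$$\gamma\,(y+\nu(y)-\beta),\qquad\gamma\sum_{u_\alpha\in\mathfrak m}\pm b_{[y,u_\alpha]}c^\alpha,\qquad\gamma\,c\,b_{[y,y]}.$$
Thus $R=R_1+R_2$, where $R_i$ is a derivation raising $N$ by $i$.

*Step 2: every vector is killed by all long words in $R_1,R_2$.* Call such vectors nilpotent. By the Leibniz rule, a mode of a nilpotent element of $C(V)$ preserves nilpotent vectors.

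On $M\otimes\mathbb C[\gamma,\partial\gamma,\dots]$, the operator $R$ acts as $\sum_{n\ge0}\pm\gamma_{(-n-1)}y_{(n)}$. The operators $y_{(n)}$ raise generalized $x'$-eigenvalues by positive amounts, so long products of them vanish on each finite-dimensional $\mathfrak g[t]$-module. Hence $M$ consists of nilpotent vectors. In particular so does $V$.

The $R_i$ kill $\gamma$ and $c$, and send $\bar U$ into $\mathbb C\gamma$. On the ghosts of $\mathfrak m$ they act, modulo $\mathbb C[\gamma,c]$, by $\gamma$ times the nilpotent adjoint or coadjoint action of $y$. So all these generators are nilpotent. Finally, the $R_i$ send $\beta$ and $b$ into the subalgebra generated by the preceding generators. Thus all of $C(V)$ is nilpotent. Since $M$ generates $C(M)$, so is all of $C(M)$.

*Step 3: the automorphism.* Define
$$T_0=1,\qquad T_n=-\tfrac1n(R_1T_{n-1}+R_2T_{n-2}),\qquad T=\sum_{n\ge0}T_n,$$
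with $T_{-1}=0$. By Step 2, both $T$ and its formal inverse are finite sums on each vector. The recursion says that $DT=TN$.

If $Nv=nv$, then $Tv$ is the unique solution of $Dw=nw$ that is congruent to $v$ modulo $N$-degrees greater than $n$. For uniqueness, look at the lowest component of the difference of two solutions.

Since $D$ and $N$ are derivations, uniqueness gives $T(v_{(j)}v')=(Tv)_{(j)}(Tv')$ whenever $M$ is a KL-algebra. Since $d$ commutes with $D$ and has leading term $d_0$, uniqueness also gives $dT=Td_0$. The operator $T$ preserves cohomological degree and is natural in $M$. ∎

**Proposition 3.2 (root exchange).** *Let $\mathfrak u$ be Heisenberg with radical $\mathfrak r$, and let $\mathfrak r\subset\mathfrak m\subset\mathfrak u$. Put $W=\mathfrak m/\mathfrak r\subset U$ and $E=W^\perp/(W\cap W^\perp)$. Then $\mathfrak m$ is Heisenberg and, naturally and multiplicatively,*
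$$H(\mathfrak m;M)\cong H(\mathfrak u;M)\otimes\Phi(E).$$

*Proof.* The first claim follows from $[\mathfrak m,\mathfrak m]\subset\mathfrak r$. Give $E$ the opposite of its induced form. The datum $(\mathfrak u,U\oplus E,\nu)$ computes the right side. The subspace
$$\Lambda=\{(w,[w]):w\in W^\perp\}\subset U\oplus E$$
is isotropic, and the pairing map $\mathfrak u\to\Lambda^*$ is onto with kernel $\mathfrak m$. Apply Lemma 3.1 successively to a homogeneous basis of $\Lambda$. The result is a datum for $\mathfrak m$ on the space $\Lambda^\perp/\Lambda$.

The natural map $W\to\Lambda^\perp/\Lambda$ preserves the forms and has kernel $W\cap W^\perp$. It is onto, because
$$\dim U+\dim E-2\dim W^\perp=\dim W-\dim(W\cap W^\perp).$$
So the final datum is the Heisenberg datum of $\mathfrak m$. ∎

## 4. A vanishing lemma

BRST complexes are unbounded in both directions. Comparing total and iterated cohomology therefore needs an argument, which the next lemma supplies. Part (1) follows [KW, §4].

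**Lemma 4.1.** *Let $C$ be the BRST complex of a good pair $(x,\chi)$ for $\mathfrak g$.*

1. *Let $\operatorname{Ind}P\in\mathrm{KL}(\mathfrak g)$ be induced from a finite-dimensional $\mathfrak g[t]$-module $P$. Then $C(\operatorname{Ind}P)$ has cohomology only in degree $0$, and for a suitable filtration*
$$\operatorname{gr}H_\chi(\operatorname{Ind}P)=S(t^{-1}\mathfrak g^\chi[t^{-1}])\otimes P.$$
2. *For all $M\in\mathrm{KL}(\mathfrak g)$ and $i>0$, we have $H^i(C(M))=0$.*
3. *Let $D$ be a complex in $\mathrm{KL}(\mathfrak g)$ with $H^i(D)=0$ for $i\ge n$. Then the direct-sum total complex $C(D)$ has no cohomology in degrees $\ge n$.*

*Proof.* (1) Let $C^-(P)$ be spanned by products of negative modes of the fields in (F2), applied to $P$. The nonnegative modes of these fields preserve $P$, and for $w\in P$,
$$dw=\sum_{\alpha}\sum_{n\ge0}\pm c^\alpha_{(-n-1)}(u_\alpha t^n)w.\tag{2}$$
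So $C^-(P)$ is a subcomplex, and it lies in degrees $\ge0$.

By (F1), the negative modes of the $b_a,X_a$ span an acyclic dg Lie superalgebra $\mathfrak c$. By PBW, $U(\mathfrak c)$ has cohomology $\mathbb C$, and multiplication is an isomorphism of complexes
$$U(\mathfrak c)\otimes C^-(P)\to C(\operatorname{Ind}P).$$
It therefore suffices to treat $C^-(P)$.

Put $\Delta(\hat v)=1-\deg v$, $\Delta(\Phi_v)=\frac12$ and $\Delta(c^\alpha)=\deg u_\alpha$. Give each mode of such a field the positive filtration degree $\Delta-\frac14$. Give a vector of $P$ with generalized $x$-eigenvalue $\sigma$ the degree $-\operatorname{Re}\sigma$. This defines an increasing exhaustive filtration, indexed by a discrete set that is bounded below.

Commutators of modes are of lower order. So are the terms (2), the quadratic terms in (F2), and the terms $\partial c$. Hence
$$\operatorname{gr}C^-(P)=S(t^{-1}G[t^{-1}])\otimes P,$$
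where $G$ is the two-term complex $\mathfrak g_{\le1/2}\to\mathfrak n^*$ given by $\omega_\chi$. By goodness this map is onto with kernel $\mathfrak g^\chi$. This proves (1).

(2) The surjection $\operatorname{Ind}M\to M$ splits over $\mathfrak g[t]$. Iterating on kernels gives a resolution $I_\bullet\to M$ whose augmented complex has a $\mathfrak g[t]$-linear contraction. Each $I_j$ is a directed union of modules as in (1).

Filter the BRST complex by the number of creation modes of the $b$'s. The differential does not increase this number. For the cubic term, note that if $b_{(l)}c_{(m)}c_{(n)}$ occurs with $l<0$, then $m+n=-2-l\ge-1$, so one $c$-mode is an annihilator. Also, each negative mode of $\mathfrak g$ in $d$ comes with an annihilating $c$-mode, which lowers the number.

So only $\mathfrak g[t]$ acts in the associated graded differential, and the contraction applies to each graded piece. The filtration is exhaustive and bounded below. Hence $C(I_\bullet)\to C(M)$ is a quasi-isomorphism.

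Finally, $C(I_\bullet)$ is the union of the subcomplexes $C(I_m\to\dots\to I_0)$. By (1), these have no cohomology in positive degrees.

(3) For bounded $D$, this follows from (2) by induction on the length, using canonical truncations. In general, $D$ is the increasing union of the bounded subcomplexes $D^{-m}\to\dots\to D^{m-1}\to Z^m(D)$. For large $m$ these satisfy the same hypothesis, and cohomology commutes with increasing unions. ∎

## 5. Reduction by stages

### Proof of Theorem 2.1

Grade $\mathfrak l$ by $z$ and put $\mathfrak a=\mathfrak l_{\ge1/2}$. Write $\omega_1,\omega_2$ for $\omega_{\chi_1},\omega_{\chi_2}$. Since $z\in\mathfrak g^{\chi_1}$, the functional $\chi_1$ is supported on $\mathfrak g_{1,0}$. Thus $\omega_1$ pairs bidegree $(i,j)$ with $(1-i,-j)$, and $\omega_2$ pairs it with $(-i,1-j)$.

**Step 1: the total complex.** Let $D$ be the BRST complex of $M$ for $(x_1,\chi_1)$. It is a complex in $\mathrm{KL}(\mathfrak l)$. Let $C_2$ be the BRST functor of $(\mathfrak l,z,\chi_2)$. Put $D'=\bigoplus_{i<0}D^i\oplus Z^0(D)$. The maps
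$$D\longleftarrow D'\longrightarrow H_{\chi_1}(M)$$
are multiplicative and respect the $\mathfrak l$-currents.

The cokernel of the inclusion is acyclic by Lemma 4.1(2). The kernel of the surjection has cohomology only in negative degrees. Lemma 4.1(3), applied to $\mathfrak l$, now gives
$$H^0(C_2(D))\cong H^0(C_2(D'))\cong H_{\chi_2}H_{\chi_1}(M).$$

The complex $C_2(D)$ is itself the complex of a datum, namely
$$\mathfrak u_0=\mathfrak a\ltimes\mathfrak g_{\ge1/2,*},\qquad U_0=(\mathfrak a_{1/2},\omega_2)\oplus(\mathfrak g_{1/2,*},\omega_1),$$
$$\nu(a)=\chi(a)+\Phi_a+\theta(a)\ \ (a\in\mathfrak a),\qquad\nu(v)=\chi(v)+\Phi_v\ \ (v\in\mathfrak g_{\ge1/2,*}).$$
Indeed, the ghost part of $J_a$ supplies exactly the mixed cubic terms of $Q$.

**Step 2: a path of subalgebras.** For $0<\tau\le1$, give $\mathfrak g_{i,j}$ the $\tau$-degree $i+\tau j$. Write $\mathfrak g^\tau_{\ge1/2}$, $\mathfrak g^\tau_{>1/2}$ and $P_\tau=\mathfrak g^\tau_{1/2}$ for the corresponding subspaces. Put
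$$\mathfrak u_\tau=\mathfrak a+\mathfrak g^\tau_{\ge1/2}.$$
This subalgebra changes at only finitely many $\tau$, and $H(\mathfrak u_1;M)=H_\chi(M)$.

Let $\tau<1$. All $\tau$-degrees in $\mathfrak u_\tau$ are at least $\tau/2$, with equality only on $\mathfrak a_{1/2}$. The form $\omega_2$ pairs $\tau$-degrees with sum $\tau$. So on $\mathfrak u_\tau$ it is supported on $\mathfrak a_{1/2}$, where it is nondegenerate by (a).

The form $\omega_1$ kills $\mathfrak a$ and pairs $\tau$-degrees with sum $1$. So on $\mathfrak u_\tau$ it is supported on $P_\tau$, where its radical is $P_\tau\cap\mathfrak g^{\chi_1}$. A nonzero component of this radical has $i\le0$ and $j>0$, hence $i+j>\frac12$. By (b) it lies in $\mathfrak a_{\ge1}$.

The radical of $\omega_\chi$ on $\mathfrak u_\tau$ is therefore
$$\mathfrak r_\tau=\mathfrak a_{\ge1}+\mathfrak g^\tau_{>1/2}.\tag{3}$$
It contains $[\mathfrak u_\tau,\mathfrak u_\tau]$, so $\mathfrak u_\tau$ is Heisenberg. Its quotient is the orthogonal sum $\mathfrak a_{1/2}\oplus\bar P_\tau$, where $\bar P_\tau=P_\tau/(P_\tau\cap\mathfrak a)$ and the form on $\bar P_\tau$ pairs $j$ with $-j$.

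For $\tau'$ slightly larger than $\tau$, we have $\mathfrak r_\tau\subset\mathfrak u_{\tau'}\subset\mathfrak u_\tau$, and
$$W=\mathfrak u_{\tau'}/\mathfrak r_\tau=\mathfrak a_{1/2}\oplus\bar P_\tau^{\,j\ge0},\qquad W^\perp=\bar P_\tau^{\,j>0}\subset W.$$
For $\tau'$ slightly smaller than $\tau$, the same holds with the inequalities on $j$ reversed. By Proposition 3.2, $H(\mathfrak u_\tau;M)$ is independent of $\tau\in(0,1)$.

**Step 3: the end $\tau=0$.** Choose a homogeneous basis $\gamma_1,\dots,\gamma_m$ of the isotropic subspace $\mathfrak g_{1/2,>0}\subset U_0$, ordered by decreasing $j$. Cancel these vectors in order using Lemma 3.1.

The hypotheses hold at the $l$-th step. For $a\in\mathfrak a$, the bracket $[\nu(a)_\lambda\gamma_l]=\Phi_{[a,\gamma_l]}$ lies in the span of the earlier $\gamma$'s, which have been set to zero. For a remaining $v\in\mathfrak g_{\ge1/2,*}$, the element $\nu(v)$ is affine-linear and its bracket with $\gamma_l$ is $\omega_1(v,\gamma_l)$. This is nonzero for some remaining $v$, because $\omega_1$ is nondegenerate on $\mathfrak g_{1/2,*}$.

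We end with the subalgebra $\mathfrak a\oplus\mathfrak g_{\ge1,*}\oplus\mathfrak g_{1/2,\ge0}$ and the space $\mathfrak a_{1/2}\oplus\mathfrak g_{1/2,0}$. The term $\theta(a)$ has become an element of $\Phi(\mathfrak g_{1/2,0})$ of positive $z$-degree, so it is zero. This is the Heisenberg datum of $\mathfrak u_\tau$ for small $\tau>0$.

**Step 4: the end $\tau=1$.** By (c), the radical of $\mathfrak u_1$ is $\mathfrak g^1_{>1/2}$, with quotient $U=P_1$. For $\tau$ close to $1$, the subalgebra $\mathfrak u_\tau$ contains this radical and has image
$$W=\mathfrak a_{1/2}\oplus U^{j\le0}.$$
By (3), $W\cap W^\perp=U^{j<0}$.

The pairing $\omega_1$ between $U^{j>0}$ and $U^{j<0}$ has kernel $\mathfrak a_{1/2}\oplus E$ on the first space. It has no kernel on the second, since $i>0$ there. Hence
$$\dim W^\perp-\dim(W\cap W^\perp)=\dim U^{j>0}-\dim\mathfrak a_{1/2}-\dim U^{j<0}=\dim E.$$
Proposition 3.2 gives $H(\mathfrak u_\tau;M)\cong H_\chi(M)\otimes\Phi(E)$. Together with Steps 1–3, this proves the theorem. ∎

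### Gradings and conformal vectors

Take $M=V$. If $v$ has $x$-degree $j$, give $v,b_v,\Phi_v$ weight $1-j$ and give the dual ghost weight $j$. Give the generators of $\Phi(E)$ weight ½. All choices above can be made homogeneous. Then $Q$ and $\gamma b$ have weight $1$, so each $T$ preserves weights.

If the Sugawara vector exists, put $L=L^{\rm Sug}+\partial x+L^{\rm free}$, where $L^{\rm free}$ makes the free fields primary of these weights. At the two ends, $L$ gives the usual conformal vectors (compare [CFLN, §2.4]).

Both $Q$ and $\gamma b$ are sums of products of commuting primary fields, so they are primary of weight $1$. Their zero modes therefore kill $L$, and $TL=L$. The summand of $L$ belonging to $K$ is exact. So the conformal vectors correspond.

### Proof of Theorem A

Take $x_1=h_1/2$, $z=h_2/2$ and $\chi_i=(f_i|\cdot)$, where $h_1,h_2$ are the semisimple elements of the triples. Conditions (a) and (c) follow from $\mathfrak{sl}_2$-theory.

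The kernel of $\operatorname{ad}f_1$ in $\mathbb C^r\otimes\mathbb C^s$ has $i=-(r-1)/2$, and its largest value of $i+j$ is $(s-r)/2$. So (b) is exactly the hypothesis of part 1, and the two definitions of $E$ agree. This gives the isomorphism.

For the remaining claims we drop that hypothesis. Put $\mathcal W_1=\mathcal W^k(\mathfrak g,f_1)$. By Lemma 4.1(1), it is a free graded $U(t^{-1}\mathfrak l[t^{-1}])$-module. Its space of generators $\bigoplus_nP_n$ has a basis of monomials in the remaining strong generators and their derivatives.

Let $F_n$ be the $\hat{\mathfrak l}$-submodule generated by the weights $\le n$. Then $F_0$ is the affine vertex algebra of $\mathfrak l$, and $F_n/F_{n-1/2}=\operatorname{Ind}P_n$. By Lemma 4.1(1) for $\mathfrak l$, the spaces $H_{f_2}(F_n)$ form an increasing filtration of $H_{f_2}(\mathcal W_1)$ with quotients $H_{f_2}(\operatorname{Ind}P_n)$. The term $n=0$ gives the embedding in part 1.

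Moreover, a vector of $z$-degree $j$ in $P_n$ contributes a nonzero vector of weight $n-j$. If $G_{r,s}\ne0$ with $r\ge2$, take $n=(r+1)/2$ and $j=(s-1)/2$. We obtain a vector of weight $1-(s-r)/2$ that is not a multiple of the vacuum.

But $\mathcal W^k(\mathfrak g,f_1+f_2)\otimes\Phi(E')$ has only multiples of the vacuum in weights $\le0$, and $\mathcal W^k(\mathfrak g,f_1+f_2)$ has nothing in weight ½. Part 2 follows. ∎

### Proof of Corollary B

In the general assertion, a component with $r,s\ge2$ comes from a block of $f_1$ of size $r$ and a block of $f_2$ of size $s$. So $s\le r$, and Theorem A applies with $E=0$. For $\mathfrak{sl}_N$, this isomorphism and the embedding in Theorem A give [GJ, Conjecture 4].

For (1), use induction on $n$; the cases $n=1$ and $\lambda_n=1$ are trivial. The module $H_{f_{\hat\lambda_n}}(M)$ lies in $\mathrm{KL}(\mathfrak{sl}_{N-\lambda_n})$, and it is a KL-algebra if $M$ is. By induction, the remaining hook reductions compose, multiplicatively, to the reduction for $(\lambda_1,\dots,\lambda_{n-1})$. Now apply the general assertion. ∎

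## 6. Inverse reduction

Let $\Gamma\subset\mathbb C$ be a subgroup containing $\mathbb Z$. The vertex algebra $\Pi_\Gamma$ is generated by Heisenberg fields $p,q$ and exponentials $e^{\sigma p}$ $(\sigma\in\Gamma)$, with $[q_\lambda p]=\lambda$ and $[p_\lambda p]=[q_\lambda q]=0$. Put $\Pi=\Pi_{\mathbb Z}$. Rescaling $p$ and $q$ gives $\Pi_{\frac1m\mathbb Z}\cong\Pi$.

Let $O$ be the commutative subalgebra generated by $p$ and the exponentials. Then $\Pi_\Gamma=\mathbb C[q_{(-1)},q_{(-2)},\dots]\otimes O$.

**Lemma 6.1.** *Let $B$ be a vertex superalgebra with an even field $Z$ satisfying $[Z_\lambda Z]=\ell\lambda$. Suppose that $Z_{(0)}$ is diagonalizable with eigenvalues in $\Gamma$, and that the positive modes of $Z$ act locally nilpotently. Then $B\otimes\Pi_\Gamma$ has an automorphism $S$, natural in $(B,Z)$, which fixes $O$ and satisfies*
$$S(v)=v\otimes e^{-\sigma p}\quad\text{whenever }[Z_\lambda v]=\sigma v.$$

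*Proof.* Put $q'=q+Z-\frac\ell2p$. Then $[q'_\lambda q']=0$, and $q'$ has the same brackets with $O$ as $q$. So $q\mapsto q'$ defines a homomorphism $\iota:\Pi_\Gamma\to B\otimes\Pi_\Gamma$ fixing $O$.

Let $B'$ be the commutant of $q'$ inside $B\otimes O$. It is a subalgebra commuting with $\iota(\Pi_\Gamma)$. On $B\otimes O$ we have $q'_{(0)}=q_{(0)}+Z_{(0)}$ and $q'_{(n)}=n\,\partial/\partial p_{(-n)}+Z_{(n)}$ for $n>0$. Hence the homomorphism $B\otimes O\to B$ given by $p\mapsto0$, $e^{\sigma p}\mapsto1$ restricts to a bijection $B'\to B$. Its inverse, a version of Li's $\Delta$-operator, is
$$\rho(v)=\exp\Big(-\sum_{n>0}\tfrac1nZ_{(n)}p_{(-n)}\Big)(v\otimes e^{-\sigma p})\qquad(Z_{(0)}v=\sigma v).$$

So $\rho$ is a homomorphism, and $\rho,\iota$ together define an endomorphism $S$. On $B\otimes O$ it is the $O$-linear extension of $\rho$, which is invertible by the formula. Filtering by the number of modes $q_{(-n)}$ shows that $S$ is bijective. ∎

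**Theorem 6.2.** *In Theorem 2.1, suppose that $\mathfrak l_{\ge1}=\mathbb Ce$, with $e$ even and $\chi_2(e)=1$. Let $\Gamma\supset\frac12\mathbb Z$. For $M\in\mathrm{KL}(\mathfrak g)$ on which $z_{(0)}$ is diagonalizable with eigenvalues in $\Gamma$, there is a multiplicative natural map*
$$H_{\chi_1}(M)\longrightarrow H_\chi(M)\otimes\Phi(E\oplus\mathfrak l_{1/2})\otimes\Pi_\Gamma.$$
*Its kernel consists exactly of the vectors killed by a power of $(J_e)_{(-1)}$. For $M=V$ it is injective at every level.*

*Proof.* Put $Y=H_{\chi_1}(M)$ and write $e$ for $J_e$. For a $\beta\gamma$-module $X$, consider the complex
$$\mathcal C(X)=Y\otimes X\otimes F(\mathbb Ce),\qquad Q=(e+\beta)c.$$
Lemma 3.1 for $\mathfrak l$ gives $H^0(\mathcal C(\beta\gamma))\cong Y$. This isomorphism fixes the current $e$, since $Re=0$.

The Friedan–Martinec–Shenker embedding $\beta\gamma\hookrightarrow\Pi$ is given by
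$$\beta=e^p,\qquad\gamma=-(q+\tfrac12p)_{(-1)}e^{-p},\qquad:\!\beta\gamma\!:\,=-q+\tfrac12p.$$
It induces a map $Y\to H^0(\mathcal C(\Pi_\Gamma))$.

Apply Lemma 6.1 to $B=Y\otimes F(\mathbb Ce)$, using the square-zero extension when $M$ is only a module. Take $Z$ to be $J_z$ plus the ghost current, so that $[Z_\lambda e]=e$ and $[Z_\lambda c]=-c$. Then
$$S((e+1)c)=(e+\beta)c.$$
Therefore $H^0(\mathcal C(\Pi_\Gamma))\cong H(\mathbb Ce;Y)\otimes\Pi_\Gamma$. Proposition 3.2 for $\mathbb Ce\subset\mathfrak l_{\ge1/2}$ gives
$$H(\mathbb Ce;Y)\cong H_{\chi_2}(Y)\otimes\Phi(\mathfrak l_{1/2}).$$
Theorem 2.1 now yields the required map.

*The kernel.* On $H^\bullet(\mathcal C(X))$ we have $e_{(-1)}=-\beta_{(-1)}$, because $e_{(-1)}+\beta_{(-1)}=[d,b_{(-1)}]$. The operator $\beta_{(-1)}$ is injective on $\Pi_\Gamma$, since its leading term for the $q$-filtration is multiplication by $e^p$. As $S$ fixes $\beta$, every $e_{(-1)}$-torsion vector lies in the kernel.

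Conversely, $\Pi$ is a direct summand of the $\beta\gamma$-module $\Pi_\Gamma$. So the kernel is the image of $H^{-1}(\mathcal C(\Pi/\beta\gamma))$, and it suffices to show that $\beta_{(-1)}$ is locally nilpotent on $\Pi/\beta\gamma$.

The vectors of $\Pi$ sent into $\beta\gamma$ by a power of $\beta_{(-1)}$ form a $\beta\gamma$-submodule. It contains $O\cap\Pi=\mathbb C[\beta^{\pm1},\partial\beta,\partial^2\beta,\dots]$. This space generates $\Pi$ under the modes of $:\!\beta\gamma\!:$, so the submodule is all of $\Pi$.

*The case $M=V$.* By the proof of Lemma 4.1(1), $Y$ lies in the degree-zero part of $C^-(\mathbb C)$. This is the universal affine vertex algebra generated by the $\hat v$ $(v\in\mathfrak g_{\le0,*})$, tensored with $\Phi(\mathfrak g_{1/2,*})$. For the PBW filtration of the first factor, the symbol of $(J_e)_{(-1)}$ is multiplication by the even variable $et^{-1}$. This is injective, so there is no torsion. ∎

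In particular, Theorem 6.2 applies in any Lie type in the setting of Theorem A(1), when $f_2$ is a minimal nilpotent in a simple Lie algebra summand of $\mathfrak l$.

### Proof of Theorem C

We work in $\mathfrak{gl}$; for $\mathfrak{sl}_N$, subtract scalars from the grading elements. Let $f_1$ have Jordan type $\lambda$, and let $A,B$ be the two chosen blocks, of sizes $r,s$. Write their Jordan chains as $A_1\mapsto\dots\mapsto A_r$ and $B_1\mapsto\dots\mapsto B_s$.

For a block of size $n$, let $\bar n$ be the point of $[s,r]$ nearest to $n$. Let $x_1$ act on its chain with eigenvalues decreasing in steps of $1$ and centred at
$$m(n)=(r-\bar n)/2.$$
The maps commuting with $f_1$ from a block of size $n$ to one of size $n'$ have a basis with $x_1$-degrees
$$m(n')-m(n)-\tfrac12|n-n'|-l,\qquad0\le l<\min(n,n').\tag{4}$$
These are all $\le0$, so $x_1$ is good for $f_1$.

Let $z$ be $-\frac12$ on $A$, $\frac12$ on $B$, and $0$ elsewhere. Let $f_2$ send $B_1\mapsto A_1$ and kill the other basis vectors. It has bidegree $(0,-1)$, so $\chi_2=(f_2|\cdot)$ is supported on $\mathfrak g_{0,1}$. On $A\oplus B$, the operator $f_1+f_2$ has the chains
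$$B_1\mapsto B_2+A_1\mapsto\dots\mapsto A_r,\qquad B_2\mapsto\dots\mapsto B_s,$$
where $B_l=0$ for $l>s$. So $f_1+f_2$ has type $\mu$.

By (4), $\mathfrak l_{\ge1}$ is spanned by the map $e:A\to B$ with $A_l\mapsto B_l$. Also by (4), $\mathfrak l_{1/2}$ has one basis vector $A\to C$ and one basis vector $C\to B$ for each other block $C$ with size in $[s,r]$. Both send the first vector of a chain to the first vector of a chain, so their composite is $e$.

Since $\chi_2(e)\ne0$, the form $\omega_{\chi_2}$ is nondegenerate on $\mathfrak l_{1/2}$, which has dimension $(2n_0|2n_1)$. It also pairs $e$ nontrivially with $z$. This proves (a).

If $i<0$ and $i+j\ge\frac12$, then $(i,j)=(-\frac12,1)$. But $j=1$ occurs only in $\operatorname{Hom}(A,B)$, where the degrees (4) are integers. So (b) holds and $E=0$, which also gives (c).

Each of $x_1$ and $x_1+z$ is diagonal in a Jordan basis of its nilpotent, so it commutes with a Dynkin grading. By the case $\chi_2=0$ of Theorem 2.1, they define the usual W-algebras. Theorem 2.1 now gives the reduction. After rescaling $e$, Theorem 6.2 with $\Gamma=\frac12\mathbb Z$ gives the embedding.

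Finally, these moves generate the dominance order, and the embeddings can be composed. ∎

## 7. Proof of Proposition D

By a free field algebra we mean a vertex superalgebra strongly generated by finitely many fields whose $\lambda$-brackets are scalar polynomials.

For a finitely strongly generated $A$, let $X_A$ be its associated Poisson variety. Let $\delta(A)$ be the maximal rank of the Poisson structure on $X_A$ minus the minimal rank. For a free field algebra $F$ the rank is constant. Hence $\delta(A\otimes F)=\delta(A)$.

We use the following results of Arakawa [Ar, §4]. The variety of $\mathcal W^k(\mathfrak g,f)$ is the Slodowy slice $S_f=f+\mathfrak g^e$. More generally, let $A$ be a positively graded, finitely strongly generated vertex algebra object in the Kazhdan–Lusztig category of a simple Lie algebra. Then $X_{H_f(A)}$ is the Hamiltonian reduction of $X_A$, that is, the preimage of $S_f$ under the moment map. This reduction lowers the Poisson rank at every point by $\dim\mathbb O_f$.

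The orbit of $f_1+f_2$ has type $(4,2)$ and dimension $26$. Every orbit meeting its slice has dimension between $26$ and $30$. So
$$\delta(\mathcal W^k(\mathfrak{sl}_6,f_1+f_2))\le4.$$

Let $A=H_{f_2}(\mathcal W^k(\mathfrak{sl}_6,f_1))$. Then $X_A$ consists of the $y\in S_{f_1}$ whose $\mathfrak{sl}_4$-component lies in $S_{f_2}$. The Poisson rank at $y$ is $\dim\mathbb O_y-10-12$.

The point $f_1+4e_1+f_2+e_2$ lies in $X_A$ and has eigenvalues $\pm1,\pm2,\pm3$. Its orbit has dimension $30$.

Now write the chains of $f_1$ and $f_2$ as $w_1\mapsto w_2$ and $v_1\mapsto\dots\mapsto v_4$. Add to $f_1+f_2$ the elementary maps $v_1\mapsto w_1$ and $w_2\mapsto-v_4$. Both commute with $e_1$ and lie off the diagonal blocks, so the result $y$ lies in $X_A$. Its Jordan chains are
$$v_1\mapsto v_2+w_1\mapsto v_3+w_2\mapsto0,\qquad v_2\mapsto v_3\mapsto v_4\mapsto0.$$
So $y$ has type $(3,3)$, and its orbit has dimension $24$. Thus $\delta(A)\ge6>4$. ∎
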